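\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[The trilinear Strichartz estimate on the circle]{An elementary proof of the short-time trilinear Strichartz estimate on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schippa's quantitative form of Bourgain's trilinear Strichartz estimate on $\T$. The power gain comes from one scalar inequality, $a(\delta)^2 \leq a(\delta^2)$, which is proved on the torus with Parseval's identity and the Cauchy--Schwarz inequality. As in the original proof, the logarithmic factor is the constant in the linear $L^6$-estimate. An appendix bounds this constant from scratch, so the argument depends on no outside result. It also lowers the power of the logarithm from $12+\varepsilon$ to $8$ and gives an absolute constant.
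\end{abstract}

\maketitle

\section{Introduction}

The discrete restriction problem for the parabola asks for the least constant $S(N)$ such that
\begin{equation}
\label{eq:Linear}
\frac{1}{4\pi^2} \int_{\T^2} \Big| \sum_{k \in I \cap \Z} a_k e^{i(kx - k^2 t)} \Big|^6 dx\, dt \leq S(N) \Big( \sum_{k \in I \cap \Z} |a_k|^2 \Big)^3
\end{equation}
for all intervals $I$ of length at most $N$. By Galilean invariance the position of $I$ plays no role. Bourgain \cite{Bourgain1993} proved $\log N \lesssim S(N) \lesssim_\varepsilon N^\varepsilon$ for $N \geq 2$. Guth--Maldague--Wang \cite{GMW} found a polylogarithmic upper bound, which Guo--Li--Yung \cite[Theorem~1.1]{GLY} sharpened to
\begin{equation}
\label{eq:GLY}
S(N) \lesssim_\varepsilon \log(N)^{12+\varepsilon}.
\end{equation}

In \cite{Bourgain2004} Bourgain discovered that a product of three solutions gains a power of the highest frequency, provided that the time interval is short and one of the frequencies is much lower. Schippa made the gain explicit:

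\begin{theorem}[{\cite[Theorem~1.2]{Schippa}}]
\label{thm:Schippa}
Let $\alpha, \beta \in (0,1]$, and let $N_1 \geq N_2 \geq N_3 \geq 1$ be dyadic numbers with $N_1 > N_3^{1+\beta}$. Suppose that $f_1,f_2,f_3 \in L^2(\T)$ satisfy
\begin{equation}
\label{eq:Support}
\operatorname{supp}(\hat{f}_j) \subseteq [N_j,2N_j].
\end{equation}
Then, for every $\varepsilon > 0$,
\begin{equation*}
\int_{[0,N_1^{-\alpha}] \times \T} \prod_{j=1}^3 |e^{it\Delta} f_j|^2 \, dx\, dt \leq C_{\varepsilon,\beta} \log(N_1)^{12+\varepsilon} N_1^{-\frac{\alpha \beta}{8}} \prod_{j=1}^3 \| f_j \|_2^2.
\end{equation*}
\end{theorem}

We prove it in the following form.

\begin{theorem}
\label{thm:Main}
There is an absolute constant $C$ such that for $0 < \alpha \leq 1$, $N_1 \geq N_2 \geq N_3 \geq 1$, and $f_j$ as in \eqref{eq:Support},
\begin{equation}
\label{eq:Main}
\int_{[0,N_1^{-\alpha}] \times \T} \prod_{j=1}^3 |e^{it\Delta} f_j|^2 \, dx\, dt \leq C \, S(N_1) \Big( \frac{N_3}{N_1} \Big)^{\frac{\alpha}{4}} \prod_{j=1}^3 \| f_j \|_2^2.
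\end{equation}
\end{theorem}

Under the hypotheses of Theorem \ref{thm:Schippa} we have $N_3/N_1 \leq N_1^{-\beta/(1+\beta)} \leq N_1^{-\beta/2}$. Hence Theorem \ref{thm:Schippa}, with its uniformity in $\alpha$, follows from \eqref{eq:Main} and \eqref{eq:GLY}. The bound \eqref{eq:GLY} is also an input in \cite{Schippa}. It can be replaced with the next result, which has a short direct proof.

\begin{proposition}
\label{prop:Linear}
For $N \geq 2$ we have $S(N) \lesssim \log(N)^8$.
\end{proposition}

This estimate is not new: the sharp bound $S(N) \lesssim \log N$ was recently obtained by Deng--Fan--Guo--Guo--Luo \cite{DFGGL} and by Li--Yung \cite{LiYung}. Inserting it into \eqref{eq:Main} leaves a single logarithm.

\medskip

The closest antecedent of our proof is the one in \cite{Schippa}. Both treat $\int |u|^2 |v|^4$ by splitting $u$ into narrower frequency intervals and then letting $u$ and $v$ trade places. This idea comes from Wooley's efficient congruencing \cite{Wooley}, as interpreted by Li \cite{Li} and Guo--Li--Yung--Zorin-Kranich \cite{GLYZK}. In \cite{Schippa} the exponential sums are first approximated by Euclidean extension operators. The uncertainty and decoupling lemmas of \cite{GLYZK} then generate nested sums over intervals. The process is stopped at intervals of length $N_1^{\alpha/2}$, where the approximation is undone and a short-time bilinear Strichartz estimate is combined with Bernstein's inequality.

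Two observations remove all of these steps.
\begin{itemize}
\item There is no need to stop at length $N_1^{\alpha/2}$. The time cutoff shifts temporal frequencies by at most $N_1^\alpha$. As the frequencies of $u$ and $v$ are about $N_1$ apart, this blurs those of $u$ only by $N_1^{\alpha-1} \leq 1$. Parseval's identity on $\T^2$ therefore carries us down to a single Fourier mode, where the integral can be evaluated.
\item Only $v$ has to be narrow in frequency. If we leave the width of $u$ free, the class of pairs $(u,v)$ is preserved when the two trade places. Its best constant is then a function of one parameter, and the nested sums collapse to $a(\delta)^2 \leq a(\delta^2)$.
\end{itemize}

There are also more precise estimates for $\int_{[0,T] \times \T} |e^{it\Delta} f_1|^2 |e^{it\Delta} f_3|^4$. The factor $T^{1/2} + N_3/N_1$ originates in McConnell's work \cite{McConnell} on lattice points in thin annuli; see the account in \cite{SY}. Skouloudis--Yu \cite[Appendix~A]{SY} prove it for $N_1^{-1} \leq T \leq 1$, with a loss of $N_3^\varepsilon$, from a Euclidean high-low analysis and an induction on scales. For fixed $\alpha$ and $\beta$ this is a larger gain than the one in \eqref{eq:Main}. Our aim is a simple proof rather than the best exponent.

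\medskip

\emph{Outline of the paper.} Section \ref{section:Preliminaries} reduces Theorem \ref{thm:Main} to an estimate for two solutions, which is proved in Section \ref{section:Proof}. Section \ref{section:Weak} records a consequence for weakly separated frequencies. The Appendix, which is independent of these sections, proves Proposition \ref{prop:Linear}.

\medskip

\textbf{Basic notations:}
\begin{itemize}
\item $\T = \R/(2\pi\Z)$. From now on $\T^2$, with variables $(t,x)$, carries its Haar probability measure $\mu$. Integrals and norms of functions on $\T^2$ refer to $\mu$.
\item A \emph{wave} is a finite sum $u(t,x) = \sum_{k \in \Z} a_k e^{i(kx-k^2t)}$. Its \emph{frequencies} are the $k$ with $a_k \neq 0$. Note that $\| u \|_2^2 = \sum_k |a_k|^2$. For $E \subseteq \R$ we write $u_E$ for the part of the sum with $k \in E$.
\item The \emph{spectrum} of a function on $\T^2$ is the set of $(\xi,\tau) \in \Z^2$ for which $e^{i(\xi x - \tau t)}$ occurs in its Fourier series.
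\item Constants implied by $\lesssim$ are absolute unless a subscript is attached.
\end{itemize}

\section{Preliminaries}
\label{section:Preliminaries}

\subsection{Reduction to two waves}

The power gain is contained in the following estimate.

\begin{proposition}
\label{prop:TwoWaves}
Let $0 < \alpha \leq 1$ and $1 \leq M < D$. Let $u$, $v$ be waves with frequencies in intervals $I$, $J$, respectively, where $|J| \leq M$ and $\operatorname{dist}(I,J) \geq D$. Then
\begin{equation*}
\int_{[0,D^{-\alpha}] \times \T} |u|^2 |v|^4 \leq 16\, S(M) \Big( \frac{M}{D} \Big)^{\frac{\alpha}{2}} \| u \|_2^2 \| v \|_2^4.
\end{equation*}
\end{proposition}

To deduce Theorem \ref{thm:Main}, put $u_j = e^{it\Delta} f_j$, normalize $\| u_j \|_2 = 1$, and let $X = [0,N_1^{-\alpha}] \times \T \subseteq \T^2$. By definition, $\| u_j \|_6^6 \leq S(N_1)$. If $N_3 > N_1/4$, then \eqref{eq:Main} follows from H\"older's inequality. Otherwise Proposition \ref{prop:TwoWaves} applies to $(u_1,u_3)$ with $M = N_3$ and $D = N_1/2$, and H\"older's inequality gives
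\begin{equation*}
\int_X |u_1 u_2 u_3|^2 \leq \Big( \int_X |u_1|^2 |u_3|^4 \Big)^{\frac12} \| u_1 \|_6 \| u_2 \|_6^2 \lesssim S(N_1) \Big( \frac{N_3}{N_1} \Big)^{\frac{\alpha}{4}}.
\end{equation*}

\subsection{The time cutoff}

Fix $\alpha$, $M$, $D$ as in Proposition \ref{prop:TwoWaves}, and set
\begin{equation*}
H = \lceil D^\alpha \rceil, \qquad \chi(t) = \frac{1}{H} \sum_{h=0}^{H-1} e^{-iht}.
\end{equation*}
Every $h$ in the sum satisfies $0 \leq h \leq D^\alpha \leq D$. Thus $|\chi| \leq 1$ everywhere, and
\begin{equation}
\label{eq:Cutoff}
|\chi(t)| \geq \operatorname{Re} \chi(t) \geq \cos 1 > \tfrac12 \qquad \text{for } 0 \leq t \leq D^{-\alpha}.
\end{equation}

\section{Proof of Theorem \ref{thm:Main}}
\label{section:Proof}

It remains to prove Proposition \ref{prop:TwoWaves}. For $0 < \delta \leq M/D$, let $A(\delta)$ be the least constant such that
\begin{equation*}
\| \chi u v^2 \|_2^2 \leq A(\delta) \| u \|_2^2 \| v \|_2^4
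\end{equation*}
for all waves $u$, $v$ whose frequencies lie in intervals $I$, $J$ with
\begin{equation}
\label{eq:Admissible}
|J| \leq \delta D, \qquad \operatorname{dist}(I,J) \geq D.
\end{equation}
It is finite because $\| v \|_\infty^2 \leq (M+1) \| v \|_2^2$. If $\delta D < 1$, then $v$ has at most one frequency, so $|v|$ is constant. Since $\| \chi u \|_2^2 = H^{-1} \| u \|_2^2$, we obtain
\begin{equation}
\label{eq:SingleMode}
A(\delta) \leq D^{-\alpha} \qquad \text{for } \delta < 1/D.
\end{equation}

\begin{lemma}
\label{lem:Squaring}
For $0 < \delta \leq M/D$ we have $A(\delta)^2 \leq 4 S(M) A(\delta^2)$.
\end{lemma}

\begin{proof}
Take $u$, $v$ as in \eqref{eq:Admissible} with $\| u \|_2 = \| v \|_2 = 1$. Let $r = \delta^2 D$ and write $u = \sum_{m \in \Z} u_m$, where $u_m$ has its frequencies in $I_m = I \cap [mr,(m+1)r)$.

Suppose that the spectra of $\chi u_m v^2$ and $\chi u_{m'} v^2$ meet. Then there are integers $k \in I_m$, $k' \in I_{m'}$, $l_1,l_2,l_1',l_2' \in J$, and $h,h' \in [0,D]$ with
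\begin{align*}
k + l_1 + l_2 &= k' + l_1' + l_2', \\
k^2 + l_1^2 + l_2^2 + h &= (k')^2 + (l_1')^2 + (l_2')^2 + h'.
\end{align*}
Let $c$ be the midpoint of $J$. Subtracting $2c$ times the first equation from the second yields
\begin{equation*}
(k-k')(k+k'-2c) = \sum_{i=1}^2 \big( (l_i'-c)^2 - (l_i-c)^2 \big) + h' - h.
\end{equation*}
The numbers $k$ and $k'$ lie on the same side of $c$, at distance at least $D$ from it. Each square on the right lies in $[0,rD/4]$. Dividing by $2D$, we find
\begin{equation*}
|k-k'| \leq \frac{r}{4} + \frac12.
\end{equation*}
If $k \neq k'$, then $\frac12 \leq \frac12 |k-k'|$, so in all cases $|k-k'| \leq r/2$. This forces $|m-m'| \leq 1$. No point of $\Z^2$ therefore belongs to more than two of the spectra, and Parseval's identity gives
\begin{equation*}
\| \chi u v^2 \|_2^2 \leq 2 \sum_m \| \chi u_m v^2 \|_2^2.
\end{equation*}

The pair $(v,u_m)$, in this order, satisfies \eqref{eq:Admissible} with $\delta^2$ in place of $\delta$. By the Cauchy--Schwarz inequality and $|\chi| \leq 1$,
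\begin{equation*}
\| \chi u_m v^2 \|_2^2 \leq \| \chi v u_m^2 \|_2 \, \| v \|_6^3 \leq A(\delta^2)^{\frac12} \| u_m \|_2^2 \, S(M)^{\frac12}.
\end{equation*}
Since $\sum_m \| u_m \|_2^2 = 1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TwoWaves}]
For $a = A/(4S(M))$, Lemma \ref{lem:Squaring} reads
\begin{equation*}
a(\delta)^2 \leq a(\delta^2).
\end{equation*}
Take $\delta = M/D \in [1/D,1)$, and let $q \geq 2$ be the power of two with $\delta^q < 1/D \leq \delta^{q/2}$. By \eqref{eq:SingleMode} and $S(M) \geq 1$,
\begin{equation*}
a(\delta)^q \leq a(\delta^q) \leq D^{-\alpha} \leq \delta^{\alpha q/2}.
\end{equation*}
Hence $A(\delta) \leq 4 S(M) \delta^{\alpha/2}$. Together with \eqref{eq:Cutoff} this proves the proposition, and with it Theorems \ref{thm:Main} and \ref{thm:Schippa}.
\end{proof}

\section{Weakly separated frequencies}
\label{section:Weak}

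Because the constant in \eqref{eq:Main} is absolute, no separate argument is needed when $N_3$ is close to $N_1$. Theorem \ref{thm:Main} and Proposition \ref{prop:Linear} give at once:

\begin{corollary}
In the setting of Theorem \ref{thm:Main}, suppose that $N_1 \geq 2$ and $N_3 \leq N_1 \log(N_1)^{-32/\alpha}$. Then
\begin{equation*}
\int_{[0,N_1^{-\alpha}] \times \T} \prod_{j=1}^3 |e^{it\Delta} f_j|^2 \lesssim \prod_{j=1}^3 \| f_j \|_2^2.
\end{equation*}
\end{corollary}

In \cite[Theorem~1.3]{Schippa} the lossless bound is obtained under the condition $N_3 \leq N_1 \exp(-\log N_1/\log\log N_1)$, which is more restrictive once $N_1$ is large in terms of $\alpha$.

\appendix

\section{The linear estimate via a truncated square function}

We prove Proposition \ref{prop:Linear}. The plan is the high-low method of \cite{GMW}, in the non-Archimedean form introduced in \cite{GLY}. As in \cite{DFGGL}, we work with residue classes modulo powers of $3$ directly on $\T^2$. The arithmetic facts in Lemma \ref{lem:Orthogonality} are standard in this setting. The simplification is in Lemma \ref{lem:LevelSet}. Where \cite{GMW,GLY} prune wave packets scale after scale, we keep the wave fixed and apply one concave function to the terms of its square functions.

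\subsection{Orthogonality}

For $j \geq 0$, let $\cR_j$ be the set of residue classes modulo $3^j$. Each $\theta \in \cR_j$ is the union of three classes in $\cR_{j+1}$, its \emph{children}. Let $\E_j$ denote averaging over the cosets of the finite group $\Gamma_j = \{ z \in \T^2 : 3^j z = 0 \}$. This is the orthogonal projection onto functions with spectrum in $3^j \Z^2$. We have $\Gamma_j \subseteq \Gamma_{j+1}$ and $\E_i \E_j = \E_{\max(i,j)}$.

\begin{lemma}
\label{lem:Orthogonality}
Let $u$ be a wave and $j \geq 1$.
\begin{itemize}
\item[(i)] $\E_j |u|^2 = \sum_{\theta \in \cR_j} |u_\theta|^2$. In particular, $|u_\theta|$ is $\Gamma_j$-invariant for $\theta \in \cR_j$.
\item[(ii)] $\E_j |u_\sigma u_{\sigma'}|^2 = \E_j |u_\sigma|^2 \cdot \E_j |u_{\sigma'}|^2$ for distinct $\sigma, \sigma' \in \cR_1$.
\item[(iii)] If $\Phi: [0,\infty) \to \R$ is continuous, the functions $(1-\E_{j+1}) \Phi(|u_\theta|^2)$, $\theta \in \cR_j$, are pairwise orthogonal.
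\end{itemize}
\end{lemma}

\begin{proof}
(i) The point $(k-l,k^2-l^2)$ lies in $3^j \Z^2$ exactly when $k \equiv l \pmod{3^j}$.

(ii) Expand $|u_\sigma u_{\sigma'}|^2$ as a sum over $k,l \in \sigma$ and $k',l' \in \sigma'$. A term survives $\E_j$ if and only if $k-l \equiv l'-k'$ and $k^2-l^2 \equiv (l')^2-(k')^2$ modulo $3^j$. These congruences imply $(k-l)(k+l-k'-l') \equiv 0$, and the second factor is prime to $3$. So they are equivalent to $k \equiv l$ and $k' \equiv l'$.

(iii) Fix $c \in \theta$. Since $k^2-l^2-2c(k-l) = (k-c)^2-(l-c)^2$, the spectrum of $|u_\theta|^2$ lies in the group
\begin{equation*}
\Lambda_\theta = \{ (\xi,\tau) \in \Z^2 : 3^j \mid \xi, \ \ 3^{2j} \mid \tau - 2c\xi \}.
\end{equation*}
The same holds for polynomials in $|u_\theta|^2$ and, by uniform approximation, for $\Phi(|u_\theta|^2)$. Let $\theta' \in \cR_j$ be another class, $c' \in \theta'$, and $(\xi,\tau) \in \Lambda_\theta \cap \Lambda_{\theta'}$. Then $3^{2j} \mid 2(c-c')\xi$ and $3^j \nmid c-c'$, so $3^{j+1} \mid \xi$. As $2j \geq j+1$, also $3^{j+1} \mid \tau$. Such points are removed by $1-\E_{j+1}$.
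\end{proof}

\subsection{A level set estimate}

For a wave $u$, let $B(u)$ be the pointwise median of the three functions $|u_\sigma|$, $\sigma \in \cR_1$.

\begin{lemma}
\label{lem:LevelSet}
Let $n \geq 1$, and let $u$ be a wave with $\| u \|_2 = 1$ whose frequencies are distinct modulo $3^n$. For $\lambda \geq 2$, the set $U = \{ B(u) > \lambda \}$ satisfies $\mu(U) \lesssim n \lambda^{-6}$.
\end{lemma}

\begin{proof}
Define
\begin{equation*}
\Phi(s) = \min \Big( s, \frac{12}{\lambda} \sqrt{s} \Big), \qquad G_j = \sum_{\theta \in \cR_j} \Phi(|u_\theta|^2) \quad (1 \leq j \leq n).
\end{equation*}
The function $\Phi$ is increasing and concave with $\Phi(0) = 0$, hence subadditive. With $\theta'$ running over the children of $\theta \in \cR_j$, we have $\E_{j+1} |u_\theta|^2 = \sum_{\theta'} |u_{\theta'}|^2$ by Lemma \ref{lem:Orthogonality}(i), and $|u_\theta|^2 \leq 3 \sum_{\theta'} |u_{\theta'}|^2$. Jensen's inequality and subadditivity give
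\begin{equation}
\label{eq:Monotone}
\E_{j+1} G_j \leq G_{j+1}, \qquad G_j \leq 3 G_{j+1} \qquad (1 \leq j < n).
\end{equation}
Each class in $\cR_n$ contains at most one frequency, so $G_n \leq 1$. On $U$ we have $G_1 \geq \Phi(\lambda^2) > 2$. Thus $U$ is contained in the union $\Omega$ of the disjoint sets
\begin{equation*}
\Omega_j = \{ G_j > 2, \text{ and } G_i \leq 2 \text{ for } j < i \leq n \} \qquad (1 \leq j < n).
\end{equation*}
The set $\Omega_j$ is $\Gamma_j$-invariant, and $G_j \leq 6$ on it by \eqref{eq:Monotone}.

\smallskip

\emph{The size of $\Omega$.} Let $W = \sum_{i=1}^{n-1} (1-\E_{i+1}) G_i$. The $i$th term has spectrum in $3^i \Z^2 \setminus 3^{i+1} \Z^2$, so the terms are orthogonal. By Lemma \ref{lem:Orthogonality}(iii),
\begin{equation*}
\| W \|_2^2 \leq \sum_{i=1}^{n-1} \sum_{\theta \in \cR_i} \| \Phi(|u_\theta|^2) \|_2^2 \leq \frac{144}{\lambda^2} \sum_{i=1}^{n-1} \sum_{\theta \in \cR_i} \| u_\theta \|_2^2 \leq \frac{144\, n}{\lambda^2}.
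\end{equation*}
By \eqref{eq:Monotone}, on $\Omega_j$ we have
\begin{equation*}
\E_j W = \sum_{i=j}^{n-1} (G_i - \E_{i+1} G_i) \geq G_j - G_n \geq 1.
\end{equation*}
Therefore $\mu(\Omega_j) \leq \int_{\Omega_j} \E_j W = \int_{\Omega_j} W$. Summing over $j$ gives $\mu(\Omega) \leq \mu(\Omega)^{1/2} \| W \|_2$, that is, $\mu(\Omega) \lesssim n \lambda^{-2}$.

\smallskip

\emph{The density of $U$ in $\Omega$.} Fix a coset $Q \subseteq \Omega_j$ of $\Gamma_j$. The functions $|u_\theta|$, $\theta \in \cR_j$, are constant on $Q$. Call $\theta$ \emph{small} if this constant is at most $12/\lambda$, and \emph{large} otherwise. On $Q$,
\begin{equation}
\label{eq:SmallLarge}
\sum_{\theta \text{ small}} |u_\theta|^2 + \frac{12}{\lambda} \sum_{\theta \text{ large}} |u_\theta| = G_j \leq 6.
\end{equation}
Consider the wave $v = \sum_{\theta \text{ small}} u_\theta$. By \eqref{eq:SmallLarge}, $|u_\sigma - v_\sigma| \leq \lambda/2$ on $Q$ for each $\sigma \in \cR_1$. At every point of $U \cap Q$, two of the $|v_\sigma|$ thus exceed $\lambda/2$. We average over $Q$ and apply Lemma \ref{lem:Orthogonality}(i),(ii) to $v$. This shows that on $Q$
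\begin{equation*}
\Big( \frac{\lambda}{2} \Big)^4 \E_j 1_U \leq \sum_{\sigma \neq \sigma'} \E_j |v_\sigma v_{\sigma'}|^2 \leq \Big( \sum_{\theta \text{ small}} |u_\theta|^2 \Big)^2 \leq 36.
\end{equation*}
As $Q$ was arbitrary, $\mu(U) = \sum_j \int_{\Omega_j} \E_j 1_U \lesssim \lambda^{-4} \mu(\Omega) \lesssim n \lambda^{-6}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:Linear}]
Let $n$ be the least integer with $3^n > N$. It suffices to show $\| u \|_6 \lesssim n^{4/3}$ for every wave $u = \sum_k a_k e^{i(kx-k^2t)}$ as in Lemma \ref{lem:LevelSet}. Since $B(u) \leq \sum_k |a_k| \leq 3^n$, that lemma gives
\begin{equation}
\label{eq:Broad}
\| B(u) \|_6^6 \lesssim 1 + \int_2^{3^n} n \, \frac{d\lambda}{\lambda} \lesssim n^2.
\end{equation}

For $\theta = c + 3^j \Z \in \cR_j$, let $B_\theta$ be the median of $|u_{\theta'}|$ over the children $\theta'$ of $\theta$. The wave $\tilde{u} = \sum_m a_{c+3^j m} e^{i(mx-m^2t)}$ again has frequencies distinct modulo $3^n$, and
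\begin{equation*}
B_\theta(t,x) = B(\tilde{u}) \big( 3^{2j} t, 3^j(x-2ct) \big).
\end{equation*}
The substitution is a surjective endomorphism of $\T^2$, so it preserves $\mu$. By \eqref{eq:Broad} and homogeneity,
\begin{equation}
\label{eq:BroadRescaled}
\Big\| \max_{\theta \in \cR_j} B_\theta \Big\|_6^6 \leq \sum_{\theta \in \cR_j} \| B_\theta \|_6^6 \lesssim n^2 \sum_{\theta \in \cR_j} \| u_\theta \|_2^6 \leq n^2.
\end{equation}

Finally, the triangle inequality gives $|u_\theta| \leq \max_{\theta'} |u_{\theta'}| + 2B_\theta$. We apply this for $j = 0,\ldots,n-1$, starting from $\theta = \Z$. Since $|u_\theta| \leq 1$ for $\theta \in \cR_n$, we arrive at
\begin{equation*}
|u| \leq 1 + 2 \sum_{j=0}^{n-1} \max_{\theta \in \cR_j} B_\theta.
\end{equation*}
Now \eqref{eq:BroadRescaled} yields $\| u \|_6 \lesssim n \cdot n^{1/3}$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourgain1993}
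J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. \textbf{3} (1993), 107--156.

\bibitem{Bourgain2004}
J.~Bourgain, \emph{A remark on normal forms and the ``$I$-method'' for periodic NLS}, J. Anal. Math. \textbf{94} (2004), 125--157.

\bibitem{DFGGL}
Y.~Deng, C.~Fan, S.~Guo, Z.~Guo, and Y.~Luo, \emph{Sharp Strichartz estimates on the one-dimensional torus}, arXiv:2609.18670.

\bibitem{GLY}
S.~Guo, Z.~K.~Li, and P.-L.~Yung, \emph{Improved discrete restriction for the parabola}, Math. Res. Lett. \textbf{30} (2023); arXiv:2103.09795.

\bibitem{GLYZK}
S.~Guo, Z.~K.~Li, P.-L.~Yung, and P.~Zorin-Kranich, \emph{A short proof of $\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021), 1983--1998.

\bibitem{GMW}
L.~Guth, D.~Maldague, and H.~Wang, \emph{Improved decoupling for the parabola}, J. Eur. Math. Soc. \textbf{26} (2024), 875--917.

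\bibitem{Li}
Z.~K.~Li, \emph{An $l^2$ decoupling interpretation of efficient congruencing: the parabola}, Rev. Mat. Iberoam. \textbf{37} (2021), 1761--1802.

\bibitem{LiYung}
Z.~K.~Li and P.-L.~Yung, \emph{An improved high-low method for the parabola}, arXiv:2609.33949.

\bibitem{McConnell}
R.~McConnell, \emph{On lattice points, short-time estimates, and global well-posedness of the quintic NLS on $\T$}, arXiv:2310.01638.

\bibitem{Schippa}
R.~Schippa, \emph{Refinements of Strichartz estimates on tori and applications}, arXiv:2312.06333.

\bibitem{SY}
N.~Skouloudis and J.~Yu, \emph{Strichartz estimates and small-mass global well-posedness for the periodic quintic NLS in 1D}, arXiv:2606.00389.

\bibitem{Wooley}
T.~D.~Wooley, \emph{The cubic case of the main conjecture in Vinogradov's mean value theorem}, Adv. Math. \textbf{294} (2016), 532--561.

\end{thebibliography}

\end{document}
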